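\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\I}{\mathbb I}
\newcommand{\bC}{\mathbb C}
\newcommand{\Y}{\mathscr Y}
\newcommand{\hY}{\widehat{\mathscr Y}}
\newcommand{\Yi}{{}^\imath\mathscr Y}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\hf}{\tfrac12}
\newcommand{\md}[1]{\langle #1\rangle}

\begin{document}
\title[Kac--Moody iYangians]{Kac--Moody iYangians: minimalistic presentations and the range of the coideal embedding}
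\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Lu gave minimalistic presentations of the quasi-split iYangians of finite type and realized them as coideal subalgebras of Yangians. We extend both results to Kac--Moody algebras with a diagram involution. If the symmetrizable Cartan matrix satisfies $\min(|c_{ij}|,|c_{ji}|)\le1$ for all $i\ne j$, then the iYangian is a right coideal subalgebra of the completed Yangian, and its currents obey the same triangular estimates as in finite type. This covers all simply-laced types and all affine types other than $\mathsf A_1^{(1)}$. The condition is sharp: for every other indecomposable symmetrizable matrix, leaving aside $\mathsf A_1^{(1)}$, no homomorphism satisfies these estimates.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Drinfeld's current presentation \cite{Dr} defines a Yangian $\Y$ for every symmetrizable generalized Cartan matrix $C=(c_{ij})$. The coproduct is harder to extend beyond finite type, since it is not visible in this presentation. Guay, Nakajima and Wendlandt \cite{GNW} constructed it for affine Yangians, with values in a completion, after reducing $\Y$ to finitely many generators and relations.

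Twisted Yangians are coideal subalgebras of Yangians attached to symmetric pairs \cite{Ol,Ma}. A quasi-split pair is given by a diagram involution $\tau$, and its twisted Yangian has a current presentation \cite{LWZ,LZ}, called the iYangian $\Yi$. In finite type, Lu \cite{Lu1} for $\tau=\mathrm{id}$ and Huang and Lu \cite{HL} for $\tau\ne\mathrm{id}$ proved three theorems about $\Yi$: a presentation in degrees zero and one, an embedding into $\Y$ as a right coideal subalgebra, and triangular estimates for the currents. Lu \cite{Lu2} then classified the twisted Yangians inside $\Y$ for all symmetric pairs of finite type.

Beyond finite type we know of such results only in split affine type $\mathsf A$. Ueda \cite{Ue} embedded a minimalistically presented twisted Yangian of type $\mathsf A_{n-1}^{(1)}$, $n\ge3$, into a completed affine Yangian, and Bao \cite{Ba} studied presentations and coideal structures of related algebras. The embeddings of \cite{Lu1,HL,Ue} are given by sums over positive roots. Their verification relies on an identity for the elements $J(x_\alpha)$ which \cite{GNW} provides for real roots, whereas in indefinite type imaginary roots contribute to these sums.

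This paper treats arbitrary $C$ and $\tau$. Our first result, Theorem~\ref{thm:min}, is a minimalistic presentation. In the split case it holds, with no extra relation, for every indecomposable $C$ other than $\mathsf A_1$, $\mathsf A_1^{(1)}$ and $\mathsf A_2^{(2)}$. The proof takes place in $\Yi$ itself and needs no PBW theorem.

Our main result determines when the coideal embedding exists. Call $C$ \emph{strongly symmetrizable} if
\begin{equation}\tag{S}\label{S}
\min(|c_{ij}|,|c_{ji}|)\le1\qquad\text{for all }i\ne j .
\end{equation}
Under \eqref{S}, and for every $\tau$, we construct an embedding $\varphi$ of $\Yi$ into a completion $\hY$ of $\Y$, with
\[
\varphi(b_{i,0})=x_{i,0}^+-x_{\tau i,0}^-,\qquad \Delta(\Yi)\subset\Yi\hot\Y,
\]
and we prove the triangular estimates (Theorems~\ref{thm:embed} and~\ref{thm:est}). In finite type this recovers the embeddings of \cite{Lu1,HL}, and type $\mathsf A_{2n}$ needs no separate treatment. Conversely, if $C$ is indecomposable and not of type $\mathsf A_1^{(1)}$, then a homomorphism with these estimates exists \emph{only} under \eqref{S} (Theorem~\ref{thm:sharp}). We do not decide the case $\mathsf A_1^{(1)}$.

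We obtain $\varphi$ by conjugating a two-term map $\psi$, which depends on a spectral parameter, by an element $\Upsilon$ of a localized shuffle algebra. A recursion for $\Upsilon$ replaces the sums over roots. The model is the twist of Gautam, Toledano Laredo and Wendlandt \cite{GTLW} between the Drinfeld coproduct and the standard one, and $\Upsilon$ is an analogue of the quasi $K$-matrix of Bao and Wang \cite{BW}. For quantum loop algebras, a Drinfeld coaction is constructed in \cite{ALPV}, and coproducts are built from shuffle algebras in \cite{Ne2}. We also need a shuffle realization of $\Y$ and a coproduct on $\Y$. We prove both in the form required, but use them only as tools and claim no novelty for them.

Section~\ref{sec:pre} fixes notation and Section~\ref{sec:main} states the results. They are proved in Sections~\ref{sec:min}--\ref{sec:est}. Appendix~\ref{app} establishes the shuffle realization.

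\section{Yangians and twisted Yangians}\label{sec:pre}

\subsection{Cartan data}
We work over $\bC$. Let $C=(c_{ij})_{i,j\in\I}$ be symmetrizable, with $a_{ij}=d_ic_{ij}=(\alpha_i,\alpha_j)$ symmetric and $d_i>0$. Let $\tau$ be a permutation of $\I$ with $\tau^2=\mathrm{id}$ and $a_{\tau i,\tau j}=a_{ij}$. Write $Q$ for the root lattice and $Q_+$ for the set of nonempty sums of simple roots. Condition \eqref{S} is equivalent to $|a_{ij}|<d_i+d_j$ for $i\ne j$, and it implies $a_{ij}\in\{0,-\max(d_i,d_j)\}$. Put
\[
\gamma_{ij}=a_{ij}+a_{\tau i,j},\qquad \zeta_{ij}(x)=1+\frac{a_{ij}}{2x},\qquad g_{ij}(x)=\frac{\zeta_{ij}(x)}{\zeta_{ij}(-x)}.
\]

\begin{lem}\label{lem:col}
Let $C$ be indecomposable with all $\gamma_{kk}>0$, and let $i,j$ lie in distinct $\tau$-orbits. Then columns $i$ and $j$ of $(\gamma_{kl})$ are linearly independent, unless $C$ is affine and there are exactly two orbits.
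\end{lem}
\begin{proof}
Rows $i$ and $j$ show that a linear relation may be taken with two positive coefficients. Then $\gamma_{ki}=\gamma_{kj}=0$ for $k$ outside the two orbits. So there is no such $k$, and the relation gives a positive null vector of $C$.
\end{proof}

For families $y_r,y'_r$ $(r\ge0)$ we write $y\md{z^r}=y_r$, $yy'\md{z^rw^k}=y_ry'_k$, and so on, and extend linearly. A variable stays attached to its letter when letters are permuted.

\subsection{Yangians}
The Yangian $\Y$ has generators $x^\pm_{i,r},\xi_{i,r}$ $(i\in\I,\ r\ge0)$. Put $\xi_i(u)=1+\sum\xi_{i,r}u^{-r-1}$ and $x_i^\pm(u)=\sum x^\pm_{i,r}u^{-r-1}$. The $\xi_{i,r}$ commute, and the other relations are
\begin{gather}
\xi_i(u)\,x_j^\pm\md{f}=x_j^\pm\md{f(z)g_{ij}(u-z)^{\pm1}}\,\xi_i(u),\qquad [x^+_{i,r},x^-_{j,k}]=\delta_{ij}\xi_{i,r+k},\label{Y1}\\
x_i^\pm x_j^\pm\md{(z-w\mp\hf a_{ij})F}=x_j^\pm x_i^\pm\md{(z-w\pm\hf a_{ij})F},\label{Y2}\\
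\operatorname{Sym}_{r_1,\dots,r_m}\ad(x^\pm_{i,r_1})\cdots\ad(x^\pm_{i,r_m})\,x^\pm_{j,k}=0\qquad(i\ne j,\ m=1-c_{ij}),\label{Y3}
\end{gather}
for all polynomials $f,F$. Let $\Y^+$ be the algebra defined by the $x^+_{i,r}$ and \eqref{Y2}--\eqref{Y3}. Let $\Y^0$ be the polynomial algebra on the $\xi_{i,r}$, with augmentation $\varepsilon$. We use the shift $\sigma_s:\Y\to\Y[s]$ and the involution $\omega$ given by
\[
\sigma_s x_i^\pm\md f=x_i^\pm\md{f(z+s)},\quad \sigma_s\xi_i(u)=\xi_i(u-s),\quad
\omega x_i^\pm\md f=-x_{\tau i}^\mp\md{f(-z)},\quad \omega\xi_i(u)=\xi_{\tau i}(-u).
\]
For $\tau=\mathrm{id}$ we denote $\omega$ by $\omega_0$.

The algebra $\Y$ is $Q$-graded. For an algebra $\cA$, let $\cA\hot\Y$ be the algebra of formal sums $\sum y_\eta$ with $y_\eta\in\cA\otimes\Y_\eta$, supported in a translate of $Q_+$. Weights and heights always refer to the factor $\Y$. Put $\hY=\bC\hot\Y$; it acts on all modules in category $\mathcal O$. A congruence modulo $\mathsf S\subset Q$ means equality up to components with weights in $\mathsf S$. We also use sums whose components lie in $(\cA\otimes\Y_\eta)(\!(s^{-1})\!)$.

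\subsection{Shuffle algebras}
For $\beta\in Q_+$ of height $n$, take variables $z_1,\dots,z_n$ with colors $i_1,\dots,i_n$, where $\sum\alpha_{i_a}=\beta$. Put $|z|=\sum z_a$ and $\zeta_{ab}=\zeta_{i_ai_b}(z_a-z_b)$. Let $\Lambda_\beta$ be the ring of polynomials symmetric in the variables of each color. It acts on $\Y^+_\beta$ by multiplying $F$ in $x^+_{i_1}\cdots x^+_{i_n}\md F$, and this module is finitely generated. Color-symmetric rational functions are multiplied by
\[
F*G=\sum_{A\sqcup B}F(z_A)G(z_B)\prod_{a\in A,\,b\in B}\zeta_{ab}.
\]
For $c_{ij}<0$, a \emph{wheel} is an affine subspace on which $1-c_{ij}$ variables of color $i$ equal $w+\hf a_{ij}+kd_i$, $0\le k\le-c_{ij}$, where $w$ is a variable of color $j$. Let $W_\beta$ consist of the color-symmetric functions $P/\prod_{a<b,\ c_{i_ai_b}<0}(z_a-z_b)$, where the polynomial $P$ vanishes on all wheels. The variables of a wheel form a cycle with $\zeta_{ab}=0$ for consecutive $a,b$, so $W=\bC\oplus\bigoplus W_\beta$ is an algebra.

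\begin{prop}\label{prop:sh}
There is a $\Lambda$-linear homomorphism $\pi:\Y^+\to W$ with $x^+_{i,r}\mapsto z^r$, and the following hold.
\begin{enumerate}
\item Given \eqref{Y2}, the relations \eqref{Y3} for $x^+$ are equivalent to $|z|^r\ad(x^+_{i,0})^mx^+_{j,0}=0$ for $r\ge0$.
\item The map $F\otimes F'\otimes k\mapsto F\,\omega(F')\,k$ is a bijection $\Y^+\otimes\Y^+\otimes\Y^0\to\Y$, and $\Y^+\omega(\ker\pi)\Y^0$ is an ideal.
\item For $F\in\Y^+$, the commutator $[F,x^-_{j,r}]$ lies in $\Y^+\Y^0$. Its image in $W\otimes\Y^0$ is the coefficient of $w^{-1}$ in the expansion at $w=\infty$ of
\begin{equation}\label{comm}
w^r\,\pi(F)(z,w)\prod\nolimits_b\zeta_{i_bj}(z_b-w)^{-1}\,\xi_j(w),
\end{equation}
where $w$ is one of the variables of color $j$.
\item $\pi$ is injective if and only if \eqref{S} holds, and in that case it is an isomorphism.
\end{enumerate}
\end{prop}

The proof is in Appendix~\ref{app}. Under \eqref{S} we identify $\Y^+$ with $W$. Since the $\xi_{j,k}$ are algebraically independent, \eqref{comm} then shows that
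\begin{equation}\label{nondeg}
\text{an element of $\Y^+_\beta$, $\beta\in Q_+$, commuting with all $x^-_{j,r}$ is zero.}
\end{equation}

\subsection{iYangians}
Define $h_i(u)$ and $b_i(u)$ in the same way as $\xi_i(u)$ and $x^\pm_i(u)$, and put
\begin{gather*}
G_{ij}(z)=g_{ij}(u-z)g_{\tau i,j}(-u-z),\\
R_{ij}\md F=b_ib_j\md{(z-w-\hf a_{ij})F}-b_jb_i\md{(z-w+\hf a_{ij})F},
\end{gather*}
with $z$ attached to $b_i$ and $w$ to $b_j$.

\begin{dfn}
The iYangian $\Yi$ has generators $h_{i,r},b_{i,r}$ $(i\in\I,\ r\ge0)$ and relations
\begin{gather}
[h_{i,r},h_{j,k}]=0,\qquad h_{\tau i}(u)=h_i(-u),\label{i1}\\
h_i(u)\,b_j\md f=b_j\md{fG_{ij}}\,h_i(u),\label{i2}\\
R_{ij}\md F=-2\delta_{\tau i,j}\,h_j\md{wF(-w,w)},\label{i3}
\end{gather}
together with the finite Serre relations, for $i\ne j$ and $m=1-c_{ij}$:
\begin{equation}\label{i4}
\begin{aligned}
&\textstyle\prod_{k=0}^{m-1}\big(\ad b_{i,0}-\sqrt{-d_i}\,(c_{ij}+2k)\big)\,b_{j,0}=0&&(\tau i=i),\\
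&(\ad b_{i,0})^mb_{j,0}=\delta_{\tau i,j}\big(\delta_{m,1}h_{j,0}+4d_i\delta_{m,2}b_{i,0}\big)&&(\tau i\ne i).
\end{aligned}
\end{equation}
\end{dfn}

In finite type this is the algebra of \cite{LWZ,LZ}, written with generating series. The relations \eqref{i4} hold in $\Y$ for $b_{i,0}=x^+_{i,0}-x^-_{\tau i,0}$ and $h_{i,0}=\xi_{i,0}-\xi_{\tau i,0}$. For the first, $b_{i,0}$ is conjugate in $\mathfrak{sl}_2$ to $\sqrt{-d_i}\,\alpha_i^\vee$. The second follows by expanding with the Chevalley--Serre relations.

Fix scalars $\wp_i$ with $\wp_{\tau i}=-\wp_i$, and $\wp_i=0$ unless $c_{i,\tau i}<0$. Put $\mu_i(u)=1+\wp_i/(4u)$. Put $\wp'_i=\wp_i/(2a_{i,\tau i})$, read as $0$ if $\wp_i=0$. Let $\Yi^0$ be the algebra defined by \eqref{i1}. It embeds in $\Y^0$ by
\[
k\mapsto\bar k,\qquad \overline{h_i(u)}=\mu_i(u)\xi_i(u)\xi_{\tau i}(-u).
\]
Let $\ft\subset\Yi^0$ be the span of the coefficients of the $\log h_i(u)$. Each $t\in\ft$ has a \emph{symbol} $p=(p_j)_{j\in\I}$, a family of polynomials with
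\begin{equation}\label{symbol}
p_{\tau j}(z)=-p_j(-z),\qquad [t,b_j\md f]=b_j\md{p_jf},\qquad[\bar t,x_j^\pm\md f]=\pm x_j^\pm\md{p_jf}.
\end{equation}
For example, $\tilde h_{i,1}=h_{i,1}-\hf h_{i,0}^2$ has symbol $p_j=\gamma_{ij}z$.

\begin{lem}\label{lem:sym}
Under \eqref{S}, every family with $p_{\tau j}(z)=-p_j(-z)$ is a symbol.
\end{lem}
\begin{proof}
The coefficient of $u^{-r-1}$ in $\log g_{ij}(u-z)$ is $M_{ij}z^r$, where $M_{ij}=2\sinh(\hf a_{ij}\partial_z)/\partial_z$. Hence $\sum_i(\log h_i)\md{f_i}$ has symbol $q_j(z)-q_{\tau j}(-z)$, with $q_j=\sum_iM_{ij}f_i$. Since $|a_{ij}|<d_i+d_j$ for $i\ne j$, the diagonal term of $\det(\sinh a_{ij}x)$ dominates as $x\to+\infty$. So $\det M$ is a nonzero power series in $\partial_z$, and $M$ is surjective on $\bC[z]^\I$. Now solve $q=p/2$.
\end{proof}

Under \eqref{S} we fix $t_1,t_3\in\ft$ with symbols $p_j=z$ and $p_j=z^3$. Then $h_{i,0}$, $b_{i,0}$ and $t_1$ generate $\Yi$.

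\begin{eg}\label{eg:diag}
Assume \eqref{S}. The \emph{diagonal pair} is $C\oplus C$, indexed by $\I'\sqcup\I$, with $\tau$ exchanging the two copies. Its Yangian is $\Y\otimes\Y$, the primed copy being the first factor. Its iYangian is $\Y$, via $h_i(u)=\xi_i(u)$, $b_{i,r}=x^+_{i,r}$ and $b_{i',r}=\omega_0(x^+_{i,r})$. Indeed, applying $\ad t_1$ to \eqref{i4}, and using \eqref{i3} and Proposition~\ref{prop:sh}(1), gives the second relation of \eqref{Y1} and all of \eqref{Y3}.
\end{eg}

\section{Main results}\label{sec:main}

\subsection{A minimalistic presentation}
Call $(i,j)$ a \emph{triangle} if $i,\tau i,j$ are three pairwise adjacent nodes. There are none if $\tau=\mathrm{id}$ or if the Dynkin diagram has no $3$-cycle.

\begin{thm}\label{thm:min}
Let $C$ be indecomposable, and assume \eqref{S} or $\tau=\mathrm{id}$. Suppose that $\I$ has at least two $\tau$-orbits, and at least three if $C$ is affine. Then $\Yi$ is presented by the generators $h_{i,r},b_{i,r}$ $(r=0,1)$, the relations \eqref{i4}, the relations
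\begin{equation}\label{min}
\begin{gathered}
{}[h_{i,r},h_{j,k}]=0,\qquad h_{\tau i,0}=-h_{i,0},\qquad [h_{i,0},b_{j,r}]=(a_{ij}-a_{\tau i,j})b_{j,r},\\
[\tilde h_{i,1},b_{j,0}]=\gamma_{ij}b_{j,1},\qquad [b_{i,1},b_{j,0}]-[b_{i,0},b_{j,1}]=\hf a_{ij}\{b_{i,0},b_{j,0}\}-2\delta_{\tau i,j}h_{j,1},
\end{gathered}
\end{equation}
and, for each triangle $(i,j)$, with $h_{i,2}$ defined by \eqref{hdef},
\begin{equation}\label{tri}
[b_{i,1},[b_{i,1},b_{\tau i,0}]]=2d_i\{h_{i,0},b_{i,1}\},\qquad [h_{i,2},b_{j,0}]=a_{ij}\{h_{i,0},b_{j,1}\}.
\end{equation}
\end{thm}

Here $\{x,y\}=xy+yx$. We do not know whether \eqref{tri} is redundant.

\subsection{Embedding into Yangians}
Define rational functions $\Theta_\beta,\Upsilon_\beta$ by induction on $n=\hgt\beta$, starting from $\Upsilon_0=1$. For $n\le2$, the only nonzero $\Theta_\beta$ are
\begin{equation}\label{Th2}
\Theta_{\alpha_i+\alpha_{\tau i}}=\mu_i\Big(\frac{z_1-z_2}2\Big)=
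\begin{cases}\hf\{x^+_{i,0},x^+_{\tau i,0}\}+\wp'_i[x^+_{i,0},x^+_{\tau i,0}],&\tau i\ne i,\\ \hf(x^+_{i,0})^2,&\tau i=i,\end{cases}
\end{equation}
where $z_1$ has color $i$. In general, set
\begin{equation}\label{rec}
N_\beta=\sum_{0<\eta<\beta}\Theta_\eta*\Upsilon_{\beta-\eta},\qquad
\Theta_\beta(z)=-N_\beta\Big(z-\frac{|z|}n\Big)\ \ (n\ge3),\qquad
\Upsilon_\beta=-\frac{\Theta_\beta+N_\beta}{|z|}.
\end{equation}
Put $\Theta=\sum\Theta_\beta$ and $\Upsilon=\sum\Upsilon_\beta$. Thus $\Theta$ is translation invariant and $|z|\Upsilon=-\Theta*\Upsilon$. Let $\Theta^{\rm d}$ be the element $\Theta$ of the diagonal pair, and let $\Omega=(\omega_0\otimes1)\Theta^{\rm d}$.

\begin{thm}\label{thm:embed}
Assume \eqref{S}. Then $\Theta_\beta\in\Y^+_\beta$ for all $\beta$, and the following hold.
\begin{enumerate}
\item There is an injective homomorphism $\varphi:\Yi\to\hY$ with
\[
\varphi(h_{i,0})=\bar h_{i,0},\qquad\varphi(b_{i,0})=x^+_{i,0}-x^-_{\tau i,0},\qquad\varphi(t_1)=\bar t_1+\Theta.
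\]
With $\tilde\xi_{i,1}=\xi_{i,1}-\hf\xi_{i,0}^2$, it satisfies
\begin{equation}\label{h1}
\varphi(\tilde h_{i,1})=\tilde\xi_{i,1}+\tilde\xi_{\tau i,1}-\frac{\wp_i^2}{32}+\sum_\beta\frac{(\beta,\alpha_i+\alpha_{\tau i})}{\hgt\beta}\,\Theta_\beta.
\end{equation}
\item Let $\varphi^{\rm d}$ be this map for the diagonal pair. Then $\Delta=(\omega_0\otimes1)\varphi^{\rm d}:\Y\to\Y\hot\Y$ is coassociative, and the $x^\pm_{i,0}$ are primitive. Identifying $\Yi$ with its image under $\varphi$, we have
\begin{equation}\label{cop}
\Delta(t_1)=t_1\otimes1+1\otimes t_1-\varepsilon(\bar t_1)+((1+\omega)\otimes1)\Omega
\end{equation}
and $\Delta(\Yi)\subset\Yi\hot\Y$.
\item In finite type, $\Delta$ is the usual coproduct, and $\varphi$ is the embedding of \cite[Theorem~4.1]{Lu1} or \cite[Theorem~3.4]{HL} when $\wp$ is chosen as there.
\end{enumerate}
\end{thm}

In particular, $M\otimes V$ is a $\Yi$-module for every $\Yi$-module $M$ and every $\Y$-module $V$ in category $\mathcal O$.

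\subsection{Estimates and sharpness}
\begin{thm}\label{thm:est}
Assume \eqref{S}. Then
\begin{align}
\varphi(h_i(u))&\equiv\mu_i(u)\xi_i(u)\xi_{\tau i}(-u)&&\bmod Q_+,\label{hest}\\
\varphi(b_i(u))&\equiv x^-_{\tau i}(-u)+\hf\{x_i^+(u),\xi_{\tau i}(-u)\}+\wp_i'[x_i^+(u),\xi_{\tau i}(-u)]&&\bmod\alpha_i+Q_+.\label{best}
\end{align}
In $\Yi\hot\Y$ we have, modulo $Q_+$,
\[
\Delta(h_i(u))\equiv h_i(u)\otimes\xi_i(u)\xi_{\tau i}(-u),\qquad
\Delta(b_i(u))\equiv b_i(u)\otimes\xi_{\tau i}(-u)+1\otimes b_i(u).
\]
\end{thm}

\begin{thm}\label{thm:sharp}
Let $C$ be indecomposable and not of type $\mathsf A_1^{(1)}$, and let $\tau$ and $\wp$ be arbitrary. A homomorphism $\varphi:\Yi\to\hY$ satisfying \eqref{hest} and \eqref{best} exists if and only if \eqref{S} holds.
\end{thm}

\section{Proof of Theorem \ref{thm:min}}\label{sec:min}

Let $\mathcal M$ be the algebra with the stated presentation. We define all the modes in $\mathcal M$ and verify \eqref{i1}--\eqref{i3}. We shall see along the way that \eqref{tri} holds in $\Yi$.

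\subsection*{Step 1}
Our hypotheses give $\gamma_{jj}>0$. Put $b_{j,r+1}=\gamma_{jj}^{-1}[\tilde h_{j,1},b_{j,r}]$. Since the Cartan generators of $\mathcal M$ commute,
\begin{equation}\label{low}
[h_{i,0},b_{j,r}]=(a_{ij}-a_{\tau i,j})b_{j,r},\qquad[\tilde h_{i,1},b_{j,r}]=\gamma_{ij}b_{j,r+1}.
\end{equation}
With $e=z+w$ and $y=(w-z)/2$, define for $r\ge1$
\begin{equation}\label{hdef}
h_{i,r}=-\hf R_{\tau i,i}\md{y^{r-1}},\qquad E_{i,r}=R_{\tau i,i}\md{ey^{r-1}}.
\end{equation}
As $R_{ij}\md{F(z,w)}=R_{ji}\md{F(w,z)}$, we have $h_{\tau i}(u)=h_i(-u)$. By \eqref{low},
\begin{equation}\label{shift}
[h_{k,0},R_{\tau i,i}\md F]=0,\qquad[h_{k,1},R_{\tau i,i}\md F]=\gamma_{ki}R_{\tau i,i}\md{eF}.
\end{equation}
Thus $E_{i,1}=0$, and $E_{i,r}=0$ implies $R_{\tau i,i}\md{e^ky^{r-1}}=0$ for all $k\ge1$. If $a_{i,\tau i}=0$, then \eqref{i4} gives likewise $[b_{\tau i},b_i]\md{e^k}=0$ for $k\ge1$, and $[b_{\tau i},b_i]\md{y^r}=h_{i,r}$ for $r\ge0$.

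\subsection*{Step 2}
Let $i,j$ lie in distinct orbits, and put $a=a_{ij}$, $a'=a_{\tau i,j}$. By Lemma~\ref{lem:col}, some combination $\mathcal D$ of the $\ad\tilde h_{k,1}$ sends $b_{j,r}$ to $b_{j,r+1}$ and kills all $b_{i,r},b_{\tau i,r}$. The same holds with $i,j$ exchanged. Hence $R_{ij}\md F=0$ for all $F$, and $[b_{i,r},b_{j,k}]=0$ if $a=0$. Attach the variable $v$ to $b_j$, and move $b_j$ past $b_i$ and $b_{\tau i}$. For $K=R_{\tau i,i}$ or $K=[b_{\tau i},b_i]$ we get
\begin{equation}\label{past}
Kb_j\md{F\,(z-v-\hf a')(w-v-\hf a)}=b_jK\md{F\,(z-v+\hf a')(w-v+\hf a)}.
\end{equation}
Put $P^\pm=(y-v\pm\hf a)(y+v\mp\hf a')$. Relation \eqref{i2} holds through order $u^{-l-1}$ if and only if
\begin{equation}\tag{$H_r$}
h_ib_j\md{y^rf(v)P^-}=b_jh_i\md{y^rf(v)P^+}
\end{equation}
holds for $-2\le r\le l-2$, where $h_i\md{y^{-1}}=1$ and $h_i\md{y^{-2}}=0$. The cases $r<0$ are \eqref{low}. The quadratic factors in \eqref{past} differ from $-P^\mp$ by multiples of $e$ that do not involve $y$. Therefore $E_{i,r}=0$ implies $(H_r)$ for $r\ge1$.

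We check $(H_0)$ case by case. It is trivial if $\tau i=i$. If $a_{i,\tau i}=0$, it follows from \eqref{past} with $K=[b_{\tau i},b_i]$. If $a'=0$, then \eqref{past} holds without the factor $z-v$ and gives
\[
[h_{i,2},b_{j,k}]-[h_{i,1},b_{j,k+1}]=\hf a\{h_{i,1},b_{j,k}\},
\]
which with \eqref{low} is $(H_0)$. The case $a=0$ follows by replacing $i$ with $\tau i$. Otherwise $(i,j)$ is a triangle, and $a=a'$ by \eqref{S}. Then $(H_0)$ for $f=1$ is the second relation of \eqref{tri}, and applying $\mathcal D$ gives it for all $f$.

\subsection*{Step 3}
We prove $E_{i,r}=0$ by induction on $r\ge2$, simultaneously for all $i$. The argument extends to all degrees the comparison of two adjacent nodes in \cite[\S4.4]{HL}. Choose $j$ adjacent to $i$ in another orbit. By Step 2,
\begin{equation}\label{conj}
h_i(u)R_{\tau j,j}\md F=R_{\tau j,j}\md{F\,G_{ij}(w)/G_{ij}(-z)}\,h_i(u)
\end{equation}
through order $u^{-r-1}$. The coefficient of $u^{-l-1}$ in $G_{ij}(w)/G_{ij}(-z)$ is divisible by $e$ and has degree at most $l$. Its part of degree $l$ is $(a-(-1)^la')(w^l-(-z)^l)$. Take $F=1$ and the coefficient of $u^{-r-1}$. By induction, the only nonconstant monomial that contributes is $ey^{r-1}$. Using \eqref{shift}, we obtain
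\[
(a+a')E_{i,r}=-r\,(a-(-1)^ra')E_{j,r}.
\]
The same equation holds with $i,j$ exchanged. By hypothesis $a'\in\{0,a\}$, so $a-(-1)^ra'$ is $0$ or $a+a'$. Since $r\ge2$, the two equations force $E_{i,r}=0$.

This proves \eqref{i3} for $j=\tau i$. By Step 2 and \eqref{conj}, it also proves \eqref{i1}--\eqref{i3} for nodes in distinct orbits.

\subsection*{Step 4}
It remains to treat a single orbit $\{i,\tau i\}$. Rescaling the generators, we may assume $d_i=1$. The iYangian of the orbit is presented by \eqref{i4}, \eqref{min} and the following relations:
\begin{itemize}
\item $[\tilde h_{i,1},h_{i,3}]=0$, if $\tau i=i$ \cite[Theorem~3.1(1)]{HL};
\item $[\tilde h_{i,1},h_{i,2}]=0$, if $c_{i,\tau i}=0$, in which case it is the Yangian of $\mathfrak{sl}_2$ \cite{Le};
\item $[\tilde h_{i,1},h_{i,2}]=0$ and the sum over $i,\tau i$ of the first relation of \eqref{tri}, if $c_{i,\tau i}=-1$ \cite[Theorem~3.1(2)]{HL}.
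\end{itemize}
The commutators vanish by Step 3. So we need only derive the first relation of \eqref{tri} when $c_{i,\tau i}=-1$ and $i$ is in no triangle.

Write $b_r=b_{i,r}$ and $c_r=b_{\tau i,r}$. Some $j$ outside the orbit is adjacent to $i$ and not to $\tau i$. The elements $h_{j,0},h_{j,1},h_{j,2}$ commute, and a combination $t$ of the coefficients of $u^{-1}$ and $u^{-3}$ in $\log h_j(u)$ satisfies $[t,b_r]=b_{r+2}$ and $[t,c_r]=-c_{r+2}$. Put
\[
S_{rkl}=[b_r,[b_k,c_l]]+[b_k,[b_r,c_l]],\qquad\mathcal D_1=\ad\tilde h_{i,1}.
\]
Applying $\mathcal D_1$ and $\mathcal D_1^2-\ad t$ to $S_{000}=8b_0$ gives
\[
2S_{100}+S_{001}=8b_1,\qquad S_{110}+2S_{101}+S_{002}=0.
\]
Applying $\ad b_0$ to $R_{i,\tau i}\md1=-2h_{i,1}$, and using $[b_1,b_0]=b_0^2$, gives
\[
S_{100}-S_{001}=4[h_{i,1},b_0]=4b_1+6\{h_{i,0},b_0\}.
\]
Hence $S_{001}=-4\{h_{i,0},b_0\}$, and $S_{110}=-\mathcal D_1S_{001}=4\{h_{i,0},b_1\}$, as required. In $\Yi$ such an element $t$ exists by Lemma~\ref{lem:sym}, so the same computation shows that this relation holds there. The theorem follows.\qed

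\section{Proof of Theorem \ref{thm:embed}}\label{sec:embed}

Sections~\ref{ss:rec} and~\ref{ss:psi} do not use \eqref{S}.

\subsection{Poles and growth of $\Upsilon$}\label{ss:rec}
By induction, $\Theta_\beta=\Upsilon_\beta=0$ unless $\beta=\eta+\tau\eta$ for some $\eta$. Let $D\in\Lambda_\beta$ be the product of the $z_a+z_b$ over the pairs $a<b$ with $i_a=\tau i_b$.

\begin{lem}\label{lem:pole}
We have $\Theta_\beta\in W_\beta$ and $D\Upsilon_\beta\in W_\beta$. If $i_a=\tau i_b$ and $\beta'=\beta-\alpha_{i_a}-\alpha_{i_b}$, then
\begin{equation}\label{res}
(z_a+z_b)\Upsilon_\beta\big|_{z_a+z_b=0}=-\mu_{i_a}(z_a)\,\Upsilon_{\beta'}\prod_{c\ne a,b}\zeta_{ca}\zeta_{cb}.
\end{equation}
\end{lem}
\begin{proof}
This is clear for $n=2$, so let $n\ge4$. By induction $DN_\beta\in W_\beta$. A summand of $N_\beta$ has a pole at $z_a+z_b=0$ only if both variables belong to its factor $\Upsilon$. Hence \eqref{res} in lower heights and $|z|\Upsilon=-\Theta*\Upsilon$ give
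\begin{equation}\label{resN}
(z_a+z_b)N_\beta\big|_{z_a+z_b=0}=|z|\,\mu_{i_a}(z_a)\,\Upsilon_{\beta'}\prod_{c\ne a,b}\zeta_{ca}\zeta_{cb}.
\end{equation}
Let $H=\{|z|=0\}$. We claim that $N_\beta|_H$ has no pole at $z_a+z_b=0$. For $n\ge6$, the hyperplanes $z_c\pm z_d=0$ cut out distinct hyperplanes of $H$, and \eqref{resN} vanishes on $H$. For $n=4$, the only coincidence is that $z_a+z_b=-(z_c+z_d)$ on $H$ for the complementary pair. The two singular summands add up to
\[
-\Theta(z_a,z_b)\Theta(z_c,z_d)\Big(\frac{\zeta_{ca}\zeta_{cb}\zeta_{da}\zeta_{db}}{z_a+z_b}+\frac{\zeta_{bd}\zeta_{ad}\zeta_{bc}\zeta_{ac}}{z_c+z_d}\Big).
\]
The numerators agree factor by factor when $z_a+z_b=z_c+z_d=0$, which proves the claim.

Thus $\Theta_\beta$ has only the poles allowed in $W_\beta$. Since wheels are translation invariant, $\Theta_\beta$ satisfies the condition for a wheel $Z$ as soon as $D$ is not identically zero on $Z\cap H$. Let $Z$ involve $m\ge3$ variables. Their total weight $(m-1)\alpha_i+\alpha_j$ is not of the form $\eta+\tau\eta$, so there are further variables $y_k$. On $Z$ we have $|z|=mw+\sum y_k$, and no $z_a+z_b$ is a multiple of this form. Hence $\Theta_\beta\in W_\beta$.

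Finally, $D(\Theta_\beta+N_\beta)\in W_\beta$ vanishes on $H$, and no wheel lies in $H$. So $D\Upsilon_\beta\in W_\beta$, and \eqref{res} follows from \eqref{resN}.
\end{proof}

\begin{lem}\label{lem:grow}
Let $v\in\bC^n$. Regard $\Theta_\beta(z+sv)$ and $\Upsilon_\beta(z+sv)$ as rational functions of $s$ over $\bC(z)$, and let $s\to\infty$.
\begin{enumerate}
\item Both have finite limits, and the second tends to $0$ if $|v|\ne0$.
\item If $v$ takes exactly two values, with different multiplicities, then $\Theta_\beta(z+sv)\to0$.
\item If the variables are split into groups $z',z''$ of equal size, then $\Theta_\beta(z'-s,z''+s)$ tends to the corresponding component of $(\tau\otimes1)\Theta^{\rm d}$, where $\tau$ acts on colors.
\end{enumerate}
\end{lem}
\begin{proof}
The case $n=2$ is clear, so let $n\ge4$. Each summand of $N_\beta$ is a product of functions of proper subsets of the variables, and such subsets remain generic on $H$. So limits of $N_\beta$ and of $N_\beta|_H$ can be computed factor by factor. Now (1) follows from \eqref{rec} by induction.

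In (2) we may assume $|v|=0$. The two values then satisfy $v',v'',v'\pm v''\ne0$. It suffices to show that each factor $\Upsilon_\eta$, $\eta\ne0$, in $N_\beta$ tends to $0$. As a function of $(s',s'')$, the denominator of $\Upsilon_\eta(z'+s',z''+s'')$ is a product of linear factors with leading terms $2s'$, $2s''$ or $s'\pm s''$, by Lemma~\ref{lem:pole}. By (1) for a generic direction, the numerator has smaller total degree. The denominator keeps its degree in the direction $(v',v'')$, so the limit is $0$.

In (3), the factors $\zeta_{ab}$ between the two groups tend to $1$. By (1), a factor $\Upsilon_\eta$ survives only if it has equally many variables in each group. The limit of \eqref{rec} is therefore the recursion for the diagonal pair, with the colors of $z'$ relabeled by $\tau$, and the initial terms agree.
\end{proof}

\subsection{The map $\psi$}\label{ss:psi}
Put $\kappa_i(y)=\mu_i(y)/\zeta_{i,\tau i}(2y)$, and define elements of $\Y(\!(s^{-1})\!)$ by
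\[
X_i\md f=\omega\big(x_i^+\md{f(z-s)}\big),\qquad
B_i\md f=x_i^+\md{(f\kappa_i)(z+s)\,\xi_{\tau i}(-z-2s)}.
\]
Here the coefficients of $\xi_{\tau i}$ are written to the right of $x_i^+$. We call the argument of $f$ the \emph{true variable}. Let $y,y'$ be the true variables of two letters. By \eqref{Y1}, moving the Cartan factor of $B_i$ to the right multiplies the coefficient by
\begin{equation}\label{move}
g_{\tau i,j}(-y-y')\ \text{ when it passes }B_j,\qquad g_{ij}(y-y')\ \text{ when it passes }X_j.
\end{equation}
The first of these factors is symmetric in the two letters.

\begin{lem}\label{lem:psi}
The assignment $\psi(k)=\sigma_s\bar k$ $(k\in\Yi^0)$, $\psi(b_i\md f)=X_i\md f+B_i\md f$ respects \eqref{i1}--\eqref{i3}.
\end{lem}
\begin{proof}
Relations \eqref{i1} and \eqref{i2} follow from \eqref{Y1}. In $R_{ij}\md F$, the terms $XX$ and $BB$ vanish by \eqref{Y2} and \eqref{move}. By \eqref{move}, the terms containing $B_i$ and $X_j$ combine into a commutator of $x_i^+$ with $-x^-_{\tau j}$, with coefficient $(y-y'+\hf a_{ij})\kappa_i(y)F(y,y')$. It vanishes unless $j=\tau i$, and then it sets $y'=-y$. Since $(2y+\hf a_{ij})\kappa_i(y)=2y\mu_i(y)$, the result is the residue at $w=-s$ of
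\[
-2wF(-w,w)\,\mu_j(w)\,\xi_j(w-s)\,\xi_{\tau j}(-w-s)\,dw.
\]
By symmetry, the terms containing $X_i$ and $B_j$ give the residue at $w=s$. For each monomial in the $\xi$'s these are the only finite poles. The sum of the two residues is $-2\psi(h_j\md{wF(-w,w)})$.
\end{proof}

\begin{lem}\label{lem:word}
Let $E$ be a sum of words $x^+_{i_1}\cdots x^+_{i_n}\md F$ of weight $\beta$, with every $F$ divisible by $D$. Let $E^\imath$ be the same expression in the $b_i$. Then $\psi(E^\imath)$ is the image, under $F'\otimes F''\otimes k\mapsto F''\omega(F')k$, of a sum of elements
\[
E_{\beta',\beta''}\in(\Y^+_{\beta'}\otimes\Y^+_{\beta''}\otimes\Y^0)(\!(s^{-1})\!),\qquad\beta'+\beta''=\beta,
\]
such that
\[
(\pi\otimes\pi\otimes1)E_{\beta',\beta''}=U\,\pi(E)(z'-s,z''+s)\prod_{z_a\in z''}\xi_{\tau i_a}(-z_a-2s)
\]
with $U\in1+s^{-1}(\Lambda_{\beta'}\otimes\Lambda_{\beta''})[\![s^{-1}]\!]$. Moreover, $E_{\beta,0}=\sigma_{-s}E$ and $E_{0,\beta}=U\sigma_s(E)\prod_a\xi_{\tau i_a}(-z_a-2s)$.
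\end{lem}
\begin{proof}
Expand each letter as $X+B$, and move the Cartan factors to the right. A commutator of $x^+$ with $x^-$ kills the corresponding factor of $D$, so the $x^-$ can then be moved freely past the $x^+$. Consider a pair formed by a letter $B$ in position $a$ and a letter $X$ in position $b$. In the true variables, \eqref{move} contributes $\zeta_{ba}^{-1}$ times $\zeta_{ab}$ if $a<b$, and $\zeta_{ba}^{-1}$ times $\zeta_{ba}$ if $b<a$. The second factors are those occurring in $\pi(E)$. All the remaining scalar factors are independent of the order of the letters, and they make up $U$.
\end{proof}

\subsection{Proof of Part (1)}\label{ss:hom}
Assume \eqref{S} for the rest of this section. Let $\Upsilon(s)$ be the expansion of $\Upsilon(z+s)$ at $s=\infty$. By Lemmas~\ref{lem:pole} and~\ref{lem:grow}, its components of nonzero weight lie in $s^{-1}\Y^+[\![s^{-1}]\!]$. The key identity is
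\begin{equation}\label{key}
[\Upsilon(s),x^-_{\tau i,0}]=\Upsilon(s)B_i\md1-x^+_{i,0}\Upsilon(s).
\end{equation}
By \eqref{comm}, the left side is obtained by integrating
\[
\frac1{2\pi\sqrt{-1}}\,\Upsilon(z+s,w+s)\prod\nolimits_b\zeta_{i_b,\tau i}(z_b-w)^{-1}\,\xi_{\tau i}(w)\,dw
\]
over a circle whose radius is large compared with the $z_b$ and small compared with $s$. We treat each coefficient of $\xi_{\tau i}$ separately and push the circle to infinity. The poles crossed are $w=-z_b-2s$ with $i_b=i$. By \eqref{res}, the negatives of their residues add up to $\Upsilon(s)B_i\md1$.

For the contribution of infinity, let $w\to\infty$ in $|z|\Upsilon=-\Theta*\Upsilon$. By Lemma~\ref{lem:grow}(1,2), the only surviving summands are those in which $w$ belongs to a factor $\Theta_{\alpha_i+\alpha_{\tau i}}$, and this factor tends to $1$. Hence $w\Upsilon\to-x^+_{i,0}*\Upsilon$. This proves \eqref{key}, which can be rewritten as
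\begin{equation}\label{conjb}
\Upsilon(s)\,\psi(b_{i,0})\,\Upsilon(s)^{-1}=x^+_{i,0}-x^-_{\tau i,0}.
\end{equation}

Next let $t\in\ft$ have symbol $p$. Put $|p|=\sum_ap_{i_a}(z_a)$, and define $\Theta^p$ by $|p|\Upsilon=-\Theta^p*\Upsilon$. We claim that $\Theta^p_\beta\in W_\beta$. By induction $D\Theta^p_\beta\in W_\beta$. On $z_a+z_b=0$, the terms $a,b$ of $|p|$ cancel by \eqref{symbol}. So by \eqref{res} the residue of $\Theta^p_\beta$ there is a multiple of $(|p|\Upsilon+\Theta^p*\Upsilon)_{\beta'}=0$. As $D$ vanishes identically on no wheel, the claim follows. By \eqref{symbol},
\begin{equation}\label{conjt}
\Upsilon(s)\,\psi(t)\,\Upsilon(s)^{-1}=\sigma_s(\bar t+\Theta^p).
\end{equation}
We have $\Theta^p=\Theta$ for $t=t_1$, and $\Theta^p=0$ for $t=h_{i,0}$.

The conjugate of $\psi$ by $\Upsilon(s)$ respects \eqref{i1}--\eqref{i3} by Lemma~\ref{lem:psi}. It respects \eqref{i4} by \eqref{conjb} and \eqref{conjt}; note that $\wp_j=0$ whenever $h_{j,0}$ occurs in \eqref{i4}. It sends the generators $b_{i,0}$ and $\ft$ into the image of the injective map $\sigma_s$. It therefore equals $\sigma_s\varphi$ for a homomorphism $\varphi:\Yi\to\hY$, which has the stated values and satisfies
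\begin{equation}\label{phit}
\varphi(t)=\bar t+\Theta^p.
\end{equation}
By \eqref{rec}, $ns\Upsilon_\beta(z+s)\to-\Theta_\beta$. So for $p_j=\gamma_{ij}z$, the polynomial $\sigma_s\Theta^p_\beta$ tends to $n^{-1}(\beta,\alpha_i+\alpha_{\tau i})\Theta_\beta$. This gives \eqref{h1}.

For injectivity, filter $\Yi$ by the number of letters $b$. In the associated graded algebra, the $b_{i,r}$ satisfy \eqref{Y2}. They satisfy \eqref{Y3} as well, by \eqref{i4}, the action of $\ad t_1$, and Proposition~\ref{prop:sh}(1). So $\Y^+\otimes\Yi^0$ surjects onto $\operatorname{gr}\Yi$. The lowest component of $\varphi(b_{i,r})=\ad(\bar t_1+\Theta)^r\varphi(b_{i,0})$ is $\omega(x^+_{i,r})$. Hence the component of height $-n$ of $\varphi$ induces a map on $\operatorname{gr}_n\Yi$, whose composite with this surjection is $F\otimes k\mapsto\omega(F)\bar k$. The composite is injective by Proposition~\ref{prop:sh}(2), so $\varphi$ is injective.

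\subsection{Two lemmas on triangular homomorphisms}\label{ss:rigid}
We describe a setting that will also serve in Section~\ref{sec:est}. Let $J\subset\I$ be $\tau$-stable, and let $\Yi_J\subset\Yi$ be generated by $\ft$ and the $b_{j,r}$ with $j\in J$. For $k=1,3$, let $t_k\in\ft$ have a symbol of degree at most $k$, such that $p_j$ is monic of degree $k$ for $j\in J$, and $p_j=z$ there if $k=1$. Let $\Phi:\Yi_J\to\cA\hot\Y$ be a homomorphism whose weights are supported on $J$, such that
\[
\Phi(t)\equiv a(t)\otimes1+1\otimes\bar t\ \bmod Q_+,\qquad
\Phi(b_{j,r})\equiv1\otimes\omega(x^+_{j,r})\ \bmod-\alpha_{\tau j}+Q_+
\]
for some $a(t)\in\cA$. Put $\Phi_s=(1\otimes\sigma_s)\Phi$. The first lemma does not use \eqref{S}.

\begin{lem}\label{lem:rigid}
There is a unique $\Xi=1+\sum_{\eta\in Q_+}\Xi_\eta$, with $\Xi_\eta\in(\cA\otimes\Y_\eta)(\!(s^{-1})\!)$ and $\eta$ supported on $J$, such that $\Psi=\Xi^{-1}\Phi_s(\cdot)\Xi$ sends $t_1$ to an element of weight zero. Moreover, $\Psi(t)=a(t)\otimes1+1\otimes\sigma_s\bar t$ for all $t\in\ft$, and $\Psi(b_{j,r})$ has no component of height greater than $1$.
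\end{lem}
\begin{proof}
Put $L_k=\ad(a(t_k)\otimes1+1\otimes\sigma_s\bar t_k)$. By \eqref{symbol}, it acts in weight $\eta$ as $s^k\hgt\eta$ plus lower powers of $s$. So $L_1$ is invertible in positive heights. The condition on $\Xi$ reads
\begin{equation}\label{Xi}
L_1\Xi=-\theta\,\Xi,
\end{equation}
where $\theta$ is the part of $\Phi_s(t_1)$ of nonzero weight, and this determines $\Xi$ recursively. Each $\Psi(t)$ is killed by $L_1$, so it has weight zero. Let $y\ne0$ be a component of $\Psi(b_{j,r})$ of weight $\eta$. Then $L_3y=p_j(L_1)y$, where $p$ is the symbol of $t_3$. Comparing leading terms in $s$ gives $\hgt\eta=(\hgt\eta)^3$.
\end{proof}

\begin{lem}\label{lem:desc}
Assume \eqref{S} and $J=\I$. Suppose that the components of $\Phi(t_1)$ of nonzero weight lie in $\cA\otimes\Y^+$ and are fixed by $1\otimes\sigma_s$. Let $\cB\subset\cA$ be a subalgebra containing all $a(t)$. If $\cB\otimes\Y$ contains all $\Phi(b_{j,0})$ and the components of $\Phi(t_1)$ of height at most $2$, then $\Phi(\Yi)\subset\cB\hot\Y$.
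\end{lem}
\begin{proof}
By \eqref{Xi}, we have $\Xi_\eta\in s^{-1}(\cA\otimes\Y^+_\eta)[\![s^{-1}]\!]$, with coefficients in $\cB\otimes\Y$ if $\hgt\eta\le2$. By Lemma~\ref{lem:rigid}, only these $\Xi_\eta$ enter $\Psi(b_{j,0})$. So all of $\Psi(\Yi)$ has coefficients in $\cB\otimes\Y$, and it remains to prove the same for $\Xi$.

We use induction on $\hgt\eta$. Let $b=b_j\md{f(z+s)}\in\Yi[s]$. The lowest component of $\Psi(b)$ is $1\otimes\omega(x^+_j\md f)$. Modulo series with coefficients in $\cB\otimes\Y$, the component of weight $\eta-\alpha_{\tau j}$ of $\Phi_s(b)=\Xi\Psi(b)\Xi^{-1}$ is therefore
\[
[\Xi_\eta,1\otimes\omega(x_j^+\md f)].
\]
This commutator involves only negative powers of $s$, whereas the components of $\Phi_s(b)$ are polynomial in $s$. So it vanishes in $(\cA/\cB)\otimes\Y$ for all $j$ and $f$. Now apply \eqref{nondeg}.
\end{proof}

\subsection{Proof of Parts (2) and (3)}
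By Part (1) and \eqref{phit} for the diagonal pair, the $x^\pm_{i,0}$ are primitive. Any combination $t$ of coefficients of the $\log\xi_i(u)$ is primitive modulo $Q_+$. If $[t,x^+_{j,r}]=x^+_{j,r+1}$ for all $j,r$, then
\begin{equation}\label{Dt}
\Delta(t)=t\otimes1+1\otimes t+\Omega.
\end{equation}
It follows that $\Delta$ preserves total weight and that $\Delta(F)\equiv F\otimes1\bmod Q_+$ for $F\in\Y^+$. So $\Delta$ extends termwise to the algebra generated by $\Y$ and $\prod_\beta\Y^+_\beta$, which contains $\varphi(\Yi)$.

Let $F\in\Y^+$ be such that $F(z'-s,z''+s)$ has a finite limit for every splitting of its variables. Then
\begin{equation}\label{lim}
\Delta(F)=\sum_{\beta',\beta''}\lim_{s\to\infty}F(z'-s,z''+s).
\end{equation}
Indeed, apply Lemma~\ref{lem:word} to the diagonal pair, where $D=1$ in weights supported on $\I$. Since $\Upsilon(s)=1+O(s^{-1})$, we find that $(\sigma_{-s}\otimes\sigma_s)\Delta(F)$ equals the right side of \eqref{lim} up to $O(s^{-1})$. Its components are polynomial in $s$, so the error is zero.

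By \eqref{lim} and Lemma~\ref{lem:grow}(2,3),
\[
\Delta(\Theta)=\Theta\otimes1+1\otimes\Theta+(\omega\otimes1)\Omega.
\]
Together with \eqref{Dt} for $t=\bar t_1-\varepsilon(\bar t_1)$, this gives \eqref{cop}.

Write a component of $\Theta^{\rm d}$ as $\sum F'_k\otimes F''_k$ with the least number of terms. It has no poles between the two groups of variables, so Lemma~\ref{lem:grow}(1) shows that all $F'_k,F''_k$ are translation invariant. By Lemma~\ref{lem:grow}(2), they tend to $0$ along every proper splitting, so they are primitive by \eqref{lim}. As $\Theta^{\rm d}$ is symmetric, \eqref{Dt} gives $\Delta\omega_0=(\omega_0\otimes\omega_0)\Delta^{\rm op}$. Hence both tensor factors of $\Omega$ are primitive. Coassociativity now follows on the generators $x^\pm_{i,0}$ and $t$ of $\Y$.

Apply Lemma~\ref{lem:desc} with $\cA=\hY$, $\cB=\varphi(\Yi)$ and $\Phi=\Delta\varphi$. By \eqref{phit}, $a(t)=\varphi(t)-\varepsilon(\bar t)$. In view of \eqref{cop} and the preceding paragraph, the only hypothesis left to check is that $F+\omega(F)\in\cB$ for $F=\tau(F'_k)$ of height at most $2$. Such an $F$ is translation invariant, and in height $2$ it vanishes as $z_1-z_2\to\infty$. It is therefore a multiple of $x^+_{i,0}$ or of $[x^+_{i,0},x^+_{j,0}]$. For these two elements, $F+\omega(F)$ is the image of
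\[
b_{i,0}\qquad\text{or}\qquad[b_{i,0},b_{j,0}]-\delta_{\tau i,j}(h_{j,0}-\tfrac14\wp_j).
\]
This proves Part (2).

In finite type, let $\varphi'$ be the embedding of \cite{Lu1,HL}. It satisfies \eqref{hest}, by \cite[Theorem~5.1]{Lu1} and \cite[Theorem~3.5 and \S4.4]{HL}, and it agrees with $\varphi$ on the $b_{i,0}$. Here $t_1$ is a combination of the $\tilde h_{i,1}$. The formulas defining $\varphi'$ show that $\varphi'(t_1)-\bar t_1$ is a polynomial in the $x^+_{i,0}$ that agrees with \eqref{Th2} in heights at most $2$. Lemma~\ref{lem:desc} with $\cA=\bC\times\bC$, $\cB=\bC\cdot1$ and $\Phi=(\varphi,\varphi')$ gives $\varphi=\varphi'$. The same argument for the diagonal pair identifies $\Delta$ with the usual coproduct.\qed

\section{Proofs of Theorems \ref{thm:est} and \ref{thm:sharp}}\label{sec:est}

\subsection{The estimates}
The two statements about $h_i(u)$ follow by exponentiating \eqref{phit} and the formula $a(t)=\varphi(t)-\varepsilon(\bar t)$.

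For $b_i(u)$ we use $b_{i,r+1}=[t_1,b_{i,r}]$. If $[\Theta_\beta,x^-_{\tau i,r}]\ne0$, then $\beta\ge\alpha_i+\alpha_{\tau i}$. Hence $\varphi(b_{i,r})\equiv\omega(x^+_{i,r})+y_r\bmod\alpha_i+Q_+$, where
\begin{equation}\label{yr}
y_0=x^+_{i,0},\qquad y_{r+1}=[\bar t_1,y_r]+[\Theta_{\alpha_i+\alpha_{\tau i}},\omega(x^+_{i,r})].
\end{equation}
By \eqref{Th2}, the last bracket is the coefficient of $u^{-r-1}$ in $\hf\{x^+_{i,0},\xi_{\tau i}(-u)\}+\wp'_i[x^+_{i,0},\xi_{\tau i}(-u)]$. Solving the recursion gives \eqref{best}.

Similarly, \eqref{cop} shows that $\Delta(b_{i,r})\equiv1\otimes\omega(x^+_{i,r})+c_r\bmod Q_+$, where
\[
c_0=b_{i,0}\otimes1,\qquad c_{r+1}=[t_1\otimes1,c_r]-(-1)^rb_{i,0}\otimes\xi_{\tau i,r}.
\]
So $\sum c_ru^{-r-1}=b_i(u)\otimes\xi_{\tau i}(-u)$. This proves Theorem~\ref{thm:est}.\qed

\subsection{Necessity of \eqref{S}}
Suppose that \eqref{S} fails and that $\varphi$ satisfies \eqref{hest} and \eqref{best}. We show that $\varphi$ is conjugate to $\psi$ on a small subdiagram. An element of $\ker\pi$ then gives a contradiction.

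If $c_{i,\tau i}\le-2$ for some $i$, put $J=\{i,\tau i\}$. Column $i$ of $(\gamma_{kl})$ is then nonzero, since $C$ is not of type $\mathsf A_1^{(1)}$. Otherwise choose $i,j$ with $c_{ij},c_{ji}\le-2$ and put $J=\{i,j,\tau i,\tau j\}$. Lemma~\ref{lem:col} then applies, since $\mathsf A_1^{(1)}$ is the only affine type violating \eqref{S}. In both cases there are scalars $n_k$ with $\sum_kn_k\gamma_{kl}=1$ for all $l\in J$. Let $t_1$ and $t_3$ be the coefficients of $u^{-2}$ and $u^{-4}$ in $\sum n_k\log h_k(u)$.

The weights occurring in $\varphi(\Yi_J)$ have nonnegative coefficients outside $J$. Discarding those not supported on $J$ therefore gives a homomorphism $\Phi$ as in Section~\ref{ss:rigid}, with $\cA=\bC$ and $a(t)=0$. Let $\Xi$ and $\Psi$ be given by Lemma~\ref{lem:rigid}.

We claim that $\Psi=\psi$ on $\Yi_J$. Denote height components by subscripts in parentheses, and keep only weights supported on $J$. Regard $\Theta_{(2)}$ as the element \eqref{Th2} of $\Y^+$. Let $\mathcal C$ be the centralizer of all $x^-_{l,r}$ with $l\in J$. It is a subalgebra stable under shifts and under the coefficients of $L_1$. Compare heights $0$ and $1$ in $\Phi(b_{l,r+1})=[\Phi(t_1),\Phi(b_{l,r})]$. By \eqref{best} and \eqref{yr}, both $\Phi(t_1)_{(1)}$ and $\Phi(t_1)_{(2)}-\Theta_{(2)}$ lie in $\mathcal C$. By \eqref{Xi}, so do the coefficients of $\Xi_{(1)}$ and of $\Xi_{(2)}-\Upsilon_{(2)}(s)$. Lemma~\ref{lem:rigid} now gives
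\[
\Psi(b_{l,0})=x^+_{l,0}-x^-_{\tau l,0}+[\Upsilon_{(2)}(s),x^-_{\tau l,0}]=\psi(b_{l,0}).
\]
The last equality is the part of \eqref{key} of height one, whose proof does not need \eqref{S}. Since $\Psi=\psi$ on $\ft$, the claim follows.

By Proposition~\ref{prop:sh}(4) for $J$, there is a nonzero $e\in\ker\pi$ of a weight $\beta$ supported on $J$. Choose it of minimal height, and apply Lemma~\ref{lem:word} to $E=De$. By minimality, $E_{\beta',\beta''}=0$ when $\beta',\beta''\ne0$. Pass to the quotient of $\Y$ by the ideal $\Y^+\omega(\ker\pi)\Y^0$. This kills the contribution of $E_{\beta,0}$ and is injective on $\Y^+\Y^0$. In the quotient,
\[
\Psi(E^\imath)=U\,D(z+s)\,\sigma_s(e)\prod\nolimits_a\xi_{\tau i_a}(-z_a-2s).
\]
This is also the component of weight $\beta$ of $\Phi_s(E^\imath)=\Xi\Psi(E^\imath)\Xi^{-1}$, so it is polynomial in $s$. But if $l$ is a color occurring in $\beta$, its coefficient at the monomial $\xi_{\tau l,k}$ is
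\[
U\,D(z+s)\sum_{i_a=l}(-z_a-2s)^{-k-1}\cdot\sigma_s(e).
\]
The factor in front of $\sigma_s(e)$ is invertible in $\Lambda_\beta(\!(s^{-1})\!)$, so this coefficient is nonzero. For large $k$ it involves only negative powers of $s$, a contradiction. Together with Theorems~\ref{thm:embed} and~\ref{thm:est}, this proves Theorem~\ref{thm:sharp}.\qed

\appendix
\section{Proof of Proposition \ref{prop:sh}}\label{app}

Wheel conditions and specializations along strings go back to Feigin and Odesskii \cite{FO}. For symmetric $C$ the map $\pi$ appears in \cite{YZ}, and the trigonometric counterpart of Part (4) is studied in \cite{Ne1}. In this appendix we write $x$ for $x^+$.

\subsection{Parts (1)--(3)}
The map $\pi$ is defined on the free algebra $T$ on the $x_{i,r}$, and it respects \eqref{Y2}. Let $i\ne j$, $m=1-c_{ij}$ and $y_{l,r}=|z|^r\ad(x_{i,0})^lx_{j,0}$. A commutator with $x_{i,0}$ lowers the degree of a shuffle element. Comparing leading terms, we find by induction that
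\[
\pi(y_{l,0})=l!\prod_{k=0}^{l-1}(a_{ij}+kd_i)\Big/\prod_{a=1}^l(z_a-w).
\]
This vanishes for $l=m$ and not for $l<m$. The relations \eqref{Y3} are $\Lambda$-multiples of $y_{m,0}$, so $\pi$ descends to $\Y^+$.

Modulo \eqref{Y2} and terms of lower polynomial degree, the $x_{i,r}$ commute and $[x_{i,r},x_{j,k}]$ depends only on $r+k$. Hence, modulo \eqref{Y2}, the weight space $k\alpha_i+\alpha_j$ is spanned by the products $x_{i,r_1}\cdots x_{i,r_{k-l}}y_{l,r}$ with $r_1\le\dots\le r_{k-l}$. Those with $l<m$ have linearly independent images: take top homogeneous parts, and then residues at $z_1=\dots=z_l=w$ for the largest $l$ present. Likewise $\Y^+_{k\alpha_i}\cong\Lambda_{k\alpha_i}$. This proves (1), and shows that
\begin{equation}\label{rk2}
\pi\text{ is injective on $\Y^+_{k\alpha_i}$ for all $k$, and on $\Y^+_{k\alpha_i+\alpha_j}$ for $k\le m$.}
\end{equation}

The algebra defined by \eqref{Y1} and the commutativity of the $\xi_{i,r}$ is $T\otimes\omega(T)\otimes\Y^0$, by the diamond lemma. The only nontrivial overlap is $\xi x^-x^+$, and it resolves because $g_{ij}(u-z)/g_{ij}(u-w)=1$ at $z=w$. In this algebra, the commutator of a word with $x^-_{j,r}$ replaces one letter $x_j$ by $w^r\xi_j(w)$. Moving $\xi_j(w)$ to the right multiplies the coefficient by $\zeta(w-z_b)/\zeta(z_b-w)$ for each later letter. This gives (3).

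Consequently the kernel $K$ of $\pi$ on $T$ satisfies $[K,x^-_{j,r}]\subset K\Y^0$. By \eqref{rk2}, the ideal generated by \eqref{Y2}--\eqref{Y3} has the same property. Both ideals are $\Lambda$-stable, and (2) follows.

\subsection{Localization}
Consider the quiver with vertex set $\I\times\bC$ and arrows $(i,c)\to(j,c+\hf a_{ij})$ for $a_{ij}\ne0$, including $i=j$. A point of $\operatorname{Spec}\Lambda_\beta$ is a multiset $\nu$ of vertices, and a wheel through $\nu$ is an oriented cycle in $\nu$. It suffices to study $\pi$ on the completions $\Y_\nu\to W_\nu$ of $\Y^+_\beta\to W_\beta$ at all $\nu$.

The module $\Y_\nu$ is spanned by words in the vertices of $\nu$, with power series coefficients. By \eqref{Y2}, and by \eqref{Y3} for $c_{ij}=0$,
\begin{equation}\label{swap}
\text{$\cdots uu'\cdots$ is a multiple of $\cdots u'u\cdots$ if $u\ne u'$ and there is no arrow $u'\to u$.}
\end{equation}
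If $\nu$ has no repetitions and no oriented cycle, then $\Y_\nu$ is therefore generated by any word in which all arrows point backwards.

\subsection{$\pi$ is bijective under \eqref{S}}
We use induction on $|\nu|$, the case of one color being known. Choose $v=(i,c)\in\nu$ with $\operatorname{Re}c+d_i/2$ maximal, and put $v_k=(i,c-kd_i)$. Suppose that $u\in\nu$ has color $j\ne i$ and that $u\to v_k$. Maximality and \eqref{S} give
\[
kd_i\ge\hf(|a_{ij}|+d_j-d_i)>|a_{ij}|-d_i.
\]
Hence
\begin{equation}\label{wh}
k_0:=k+c_{ij}\ge0,\qquad\text{and $v_{k_0},\dots,v_k,u$ form a wheel.}
\end{equation}

Let $\lambda$ be a partition with one part for each copy of $v$ in $\nu$. Let $\nu_\lambda$ be the sum of the strings $\{v_0,\dots,v_{\lambda_q-1}\}$, and consider only those $\lambda$ with $\nu_\lambda\le\nu$. Let $\operatorname{sp}_\lambda$ specialize the variables of the $q$-th string to $y_q,y_q-d_i,\dots$. Let $P_\lambda$ be the ring of power series in the $y_q-c$ that are symmetric in equal parts. The power sums of the variables at $v_k$ specialize to the power sums over $\lambda_q>k$. So $\operatorname{sp}_\lambda:W_{\nu_\lambda}\to P_\lambda$ is onto, and we fix a continuous linear section.

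Let $G\in W_{\nu-\nu_\lambda}$ and $E\in W_{\nu_\lambda}$. Since $\zeta_{ii}(-d_i)=0$, a summand of $G*E$ survives $\operatorname{sp}_\kappa$ only if all strings of $\kappa$ lie in $E$. So $\operatorname{sp}_\kappa(G*E)=0$ unless $\kappa\subset\lambda$, and
\[
\operatorname{sp}_\lambda(G*E)=G\cdot\operatorname{sp}_\lambda(E)\cdot Z_\lambda,
\]
where $Z_\lambda$ is the product of the $\zeta_{ab}$ with $a$ outside and $b$ inside the strings.

Conversely, suppose that $F\in W_\nu$ is killed by $\operatorname{sp}_\kappa$ for all $\kappa\supsetneq\lambda$. We claim that $\operatorname{sp}_\lambda(F)/Z_\lambda$ lies in the completed tensor product of $W_{\nu-\nu_\lambda}$ and $P_\lambda$. An outside variable $z$ of color $i$ contributes $(z-y_q+\lambda_qd_i)/(z-y_q)$ to $Z_\lambda$. The denominator is a unit, and $\operatorname{sp}_\lambda F$ vanishes along the numerator by hypothesis. For the other colors, the denominators of $Z_\lambda$ are those of $F$, and each nonunit factor of the numerator divides the numerator of $\operatorname{sp}_\lambda F$ by \eqref{wh}. All these linear factors are distinct, and none vanishes identically on a wheel in the outside variables. The claim follows.

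By triangularity, multiplication is a bijection from the direct sum of these completed tensor products onto $W_\nu$. By induction it factors through $\Y_\nu$. So $\pi$ is surjective, and it is injective once the same products span $\Y_\nu$. By the case of one color, it suffices to show that $\Y_\nu$ is spanned by products of a word without $v$ and a word of color $i$.

Call $v_0v_1\cdots v_l$ a \emph{string word}. Working from the right end of a word, it is enough to prove the following: if $\mathsf s$ is a string word and $u\ne v$, then $\mathsf su$ is a combination of words $\mathsf a\mathsf s'$, where $\mathsf a$ does not contain $v$ and $\mathsf s'$ is a string word.

If $u$ has color $i$, this follows from the above decomposition in one color and \eqref{swap}. If there is no arrow from $u$ to $\mathsf s$, use \eqref{swap}. Otherwise $u\to v_k$ as in \eqref{wh}, and we move $u$ to the left until it follows $v_k$. Up to units and a common denominator, $\pi$ sends the cyclic rotations of $v_{k_0}\cdots v_ku$ to the linear forms $z_a-z_b+\hf a_{i_ai_b}$ attached to the arrows of the wheel. These forms add up to zero. By \eqref{rk2}, this subword is therefore a combination of its other rotations. So $\mathsf su$ is a combination of the words
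\[
v_0\cdots v_{k_0-1}\,(v_{k'}\cdots v_ku)\,v_{k_0}\cdots v_{k'-1}\,v_{k+1}\cdots v_l\qquad(k_0<k'\le k+1).
\]
By \eqref{swap} we can move the bracket to the far left. If $k'\le k$, we can also move $v_{k+1}\cdots v_l$ in front of $v_0$. This gives the required form.

\subsection{$\pi$ is not injective if \eqref{S} fails}
Let $p=-c_{ij}\ge2$ and $q=-c_{ji}\ge2$, and rescale coordinates so that $a_{ij}=-1$. Arrows within colors $i$ and $j$ add $1/p$ and $1/q$, and arrows between these colors add $-1/2$. A \emph{round} $(k,l)$ consists of $k$ steps in color $i$, a crossing, $l$ steps in color $j$, and a crossing back.

If $d=\gcd(p,q)>1$, the round $(p/d,q-q/d)$ is a closed walk. If $d=1$, so is the round $(1,1)$ followed by $(p-1,q-1)$. In the latter case the two runs of color $i$ lie in different cosets of $\frac1p\mathbb Z$, and those of color $j$ lie in different cosets of $\frac1q\mathbb Z$. In both cases the walk contains neither $p+1$ consecutive vertices of color $i$ nor $q+1$ of color $j$, so its vertex set contains no wheel.

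Let $\nu$ be a shortest oriented cycle on this vertex set, of length $n$. It has no chords, because the quiver has no $2$-cycles. A subset of $\nu$ having the weight of a relation \eqref{Y3} is acyclic, since it is not a wheel. On such a subset, \eqref{Y2} alone gives a cyclic module on which $\pi$ is injective. So \eqref{Y3} imposes nothing on $\Y_\nu$.

Consider the $n$ words that run backwards along the cycle. In every relation \eqref{Y2}, their coefficients vanish at the point $\nu$. Hence $\Y_\nu$ needs at least $n$ generators. Its image is isomorphic to the ideal generated by the $n$ linear forms attached to the arrows. These add up to zero, so the image has $n-1$ generators, and $\pi$ is not injective.\qed

\end{document}
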